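\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf On algebraic correspondences preserving automorphic forms on quotients of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X, X'$ be quotients of bounded symmetric domains by torsion-free irreducible lattices, and let $Y\subset X\times X'$ be an algebraic correspondence. We show that $Y$ is modular as soon as it carries a single automorphic $(p,q)$-form with $p,q\geq 1$, or a single Maass form, to a nonzero automorphic form. If $X$ has rank at least two, it is enough that the image be nonzero and smooth. In particular, the modularity theorems of Clozel--Ullmo, Mok, Mok--Ng and Yuan for powers of the K\"ahler form hold for all invariant forms and all harmonic forms of mixed type, with no positivity assumption. The proof also gives linear independence and transcendence theorems for automorphic forms pulled back by incommensurable maps.
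\end{abstract}

\section{Introduction}

Hecke correspondences on a quotient $X=\Gamma\backslash\Omega$ of a bounded symmetric domain act on automorphic forms. A general algebraic correspondence acts on cohomology and on holomorphic forms, but it has no reason to respect objects that depend on the metric. How much automorphic structure must a correspondence preserve before it is forced to be modular? Clozel and Ullmo \cite{CU} met this question when they studied the correspondences commuting with a given Hecke correspondence. They reduced their problem to the classification of correspondences preserving the invariant measure, and solved it for curves.

\medskip

Later work has concentrated on the powers $\omega^p$ of the invariant K\"ahler form. The case $p=1$ is due to Clozel--Ullmo and Mok \cite{CU,Mo1,Mo3}, and the case $p=\dim X$ to Mok--Ng \cite{MN}. Mok asked about the intermediate degrees \cite[Problem 5.3.1]{Mo2}. Yuan \cite{Yu1} answered this for balls, and in higher rank when $p$ exceeds the null dimension of the bisectional curvature. Chan--Yuan \cite{CY} treated a single germ of map, and the remaining cases for $\omega^p$ were settled recently; see \cite[Section 5]{Yu2} and the references there. For $p=1$, Xiao \cite{Xi} has also studied conformal factors of both signs. These results come from rigidity theorems for germs of holomorphic maps, and depend on the fact that $\omega^p$ has rational coefficients in Harish-Chandra coordinates.

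\medskip

Invariant forms belong to the trivial automorphic representation. In this paper we show that the same rigidity holds across the whole automorphic spectrum, once holomorphic and antiholomorphic forms are set aside. Any one harmonic $(p,q)$-form with $p,q\geq1$, Maass cusp form or real-analytic Eisenstein series can take the place of $\omega^p$. Moreover, in rank at least two the form need not be preserved at all: a non-modular correspondence either annihilates it or destroys its smoothness.

\medskip

Such forms are transcendental and have no sign, so we argue differently. The first step is to continue an automorphic form $\varphi(z,\bar z)$ to a holomorphic form $\varphi(z,\bar w)$ on the product of $\Omega$ with its conjugate. The second step is to let monodromy act on $z$ while $w$ stays fixed. If a correspondence is not modular, this produces a form that is invariant in $z$ alone under a Zariski dense group. The form then satisfies a whole family of Laplace equations, and these force it to vanish.

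\medskip

Polarization of identities in K\"ahler geometry goes back to Calabi \cite{Ca} and is central to \cite{Mo1,Mo3}. The product of $\Omega$ with its conjugate is the complex crown of Akhiezer--Gindikin \cite{AG}. Extension of eigenfunctions to the crown is due to Kr\"otz--Stanton \cite{KSt} and Kr\"otz--Schlichtkrull \cite{KSc}, and Section 3.1 adapts the method of the latter. Independent monodromy in the holomorphic and antiholomorphic variables has been used in the study of Betti maps, for instance in \cite{ACZ}.

\section{Background and main theorems}

Let $\Omega\subset\CC^n$ be a bounded symmetric domain in its Harish-Chandra realization, with its Bergman metric and Hodge Laplacian $\Delta$. Write $\Omega=\Omega^1\times\cdots\times\Omega^r$ for the decomposition into irreducible domains, and $G=G^1\times\cdots\times G^r$ for the identity component of $\Aut(\Omega)$.

By a \emph{locally symmetric variety} we mean a quotient $X=\Gamma\backslash\Omega$ by a torsion-free lattice $\Gamma\subset\Aut(\Omega)$ such that $\Gamma\cap G$ is irreducible. The last condition is automatic if $r=1$, and $\Gamma$ need not be arithmetic. The quotient is a smooth quasi-projective variety \cite{BB,Mo4}. Its rank is the rank of $\Omega$.

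A smooth form $\varphi$ is \emph{$\Delta$-finite} if $P(\Delta)\varphi=0$ for some nonzero polynomial $P$. We call a $\Delta$-finite form on $X$ \emph{automorphic}. No growth condition is imposed. Since $\Delta$ acts as the Casimir operator, this includes the forms that are automorphic in the usual sense. The operators $\p$ and $\bar\p$ preserve $\Delta$-finiteness.

Let $X'=\Gamma'\backslash\Omega'$ be a second locally symmetric variety, possibly of smaller dimension. A \emph{correspondence} is an irreducible closed subvariety $Y\subset X\times X'$ whose first projection is finite and surjective and whose second projection is dominant. Let $Y^\nu$ be its normalization. Away from the branch locus of $Y^\nu\to X$, it is given by local holomorphic maps $\theta_1,\dots,\theta_d$ from $X$ to $X'$, its \emph{branches}. For a form $\varphi$ on $X'$ put
$$T_Y\varphi=\theta_1^*\varphi+\cdots+\theta_d^*\varphi .$$
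We say that $T_Y\varphi$ is smooth, or automorphic, if it extends to such a form on all of $X$. We call $Y$ \emph{\'etale} if $Y^\nu\to X$ is \'etale. We call $Y$ \emph{modular} if a branch lifts to the germ of a biholomorphism $\Omega\to\Omega'$. When $X=X'$ is arithmetic, the modular correspondences are the Hecke correspondences.

The first main theorem is the following.

\begin{theorem}\label{main1}
Let $Y\subset X\times X'$ be a correspondence. Let $\varphi$ be an automorphic $(p,q)$-form on $X'$ with $p,q\geq1$ and $T_Y\varphi\neq0$.
\begin{enumerate}
\item $T_Y\varphi$ is automorphic if and only if $Y$ is modular.
\item $T_Y\varphi$ is smooth if and only if $Y$ is \'etale.
\item If $X$ has rank at least two, $T_Y\varphi$ is smooth if and only if $Y$ is modular.
\end{enumerate}
\end{theorem}

An invariant form on $\Omega'$ is parallel, hence harmonic. Its components have type $(p,p)$, because it is invariant under the rotations $z\mapsto e^{i\theta}z$. Also $T_Y\omega^p\neq0$ for $p\le\dim X'$, since it is a sum of nonzero semipositive forms. We obtain:

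\begin{corollary}\label{invariant}
If $Y$ carries an invariant form of positive degree to a nonzero invariant form, then $Y$ is modular. If $X$ has rank at least two and $T_Y\omega^p$ is smooth for one $p$ with $1\leq p\leq\dim X'$, then $Y$ is modular.
\end{corollary}

The first assertion applies, for example, to any polynomial in the Chern forms of automorphic vector bundles. Since $T_Y$ commutes with $\p\bar\p$, we also obtain:

\begin{corollary}\label{maass}
The three conclusions of Theorem \ref{main1} hold for every automorphic function $\varphi$ such that $T_Y\varphi$ is not pluriharmonic. In particular, let $X=X'$ and let $\varphi\neq0$ satisfy $\Delta\varphi=\lambda\varphi$ with $\lambda\ne0$. If $T_Y\varphi=c\varphi$ with $c\neq0$, then $Y$ is modular.
\end{corollary}

The second main theorem reduces arbitrary linear relations among pull-backs of automorphic forms to modular ones. Let $Z$ be a smooth irreducible quasi-projective variety with universal covering $\wt Z$. Let $f_j:Z\to X_j=\Gamma_j\backslash\Omega_j$ be finitely many dominant morphisms to locally symmetric varieties, with lifts $u_j:\wt Z\to\Omega_j$. We say that $f_j$ is \emph{subordinate} to $f_i$ if $u_j=h\circ u_i$ for a holomorphic map $h:\Omega_i\to\Omega_j$. We say that $f_i$ and $f_j$ are \emph{commensurable} if this holds with $h$ biholomorphic.

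\begin{theorem}\label{main2}
Let $\varphi_j$ be automorphic $(p,q)$-forms on $X_j$, with $p,q\geq1$. If $\sum_j f_j^*\varphi_j=0$, then $\sum_{j\in J}f_j^*\varphi_j=0$ for every commensurability class $J$.
\end{theorem}

For example, if $X$ and $X'$ have no common finite \'etale covering, then no linear combination of correspondences takes a harmonic form of mixed type, or a Maass form, on $X'$ to a nonzero such form on $X$. Here Maass forms have nonzero eigenvalue. The same method excludes nonlinear relations.

\begin{theorem}\label{main3}
Let $\varphi$ be an automorphic function on $X_0$ which is not pluriharmonic. Suppose that $f_0$ is subordinate to none of $f_1,\dots,f_m$, where $m\geq0$. Then $f_0^*\varphi$ is transcendental over the field generated by the rational functions on $Z$, their complex conjugates, and the pull-backs of all automorphic functions on $X_1,\dots,X_m$.
\end{theorem}

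\medskip

The proofs use two outside ingredients. The first is Zerner's extension theorem; see \cite{Ze} and \cite[Theorem 9.4.7]{Ho}.

\begin{theorem}[Zerner]\label{zerner}
Let $Q$ be a square matrix of holomorphic differential operators near $x_0\in\CC^N$, with scalar principal symbol $\sigma(x,\xi)\operatorname{Id}$. Let $D$ be a real $C^1$ function with $\sigma(x_0,\p D(x_0))\neq0$. For every neighborhood $V$ of $x_0$ there is a neighborhood $V'$ of $x_0$ to which every holomorphic solution of $Qu=0$ on $V\cap\{D<D(x_0)\}$ extends.
\end{theorem}

The references treat one equation, but their proof gives this statement. For large fixed $C$ and small $\varepsilon$, the set $\{D<D(x_0)\}$ contains a ball of radius $C\varepsilon$ in a noncharacteristic complex hyperplane, centered at distance $\varepsilon$ from $x_0$. The linear Cauchy--Kovalevskaya theorem, which holds for such systems, solves the Cauchy problem on a concentric ball of radius $cC\varepsilon$. Here $c>0$ does not depend on $C$, $\varepsilon$ or the data, so we may take $cC>1$.

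The second ingredient consists of standard facts on lattices.

\begin{lemma}\label{lattice}
Let $\Lambda\subset\Aut(\Omega)$ be a torsion-free lattice with $\Lambda\cap G$ irreducible, and let $N\neq1$ be a normal subgroup of $\Lambda$.
\begin{enumerate}
\item $N\cap G$ is Zariski dense in $G$, and $(N\cap G)G^a$ is dense in $G$ for each $a$.
\item If $N'\neq1$ is also normal in $\Lambda$, then $[N,N']\neq1$.
\item If $\Omega$ has rank at least two, then $N$ has finite index in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is infinite, we may intersect with $G$ and assume $\Lambda\subset G$. By irreducibility, $\Lambda G^a$ is dense in $G$, and $\Lambda$ meets every proper product of simple factors trivially \cite[Chapter V]{Ra}. By the Borel density theorem, the Zariski closure of $N$ is normal in $G$. It is therefore a product of simple factors, and so equals $G$. The closure of $NG^a$ is normalized by $\Lambda G^a$, hence by $G$, so it also equals $G$. Part 2 follows from Zariski density. Part 3 is Margulis' normal subgroup theorem \cite[Chapter IV]{Ma}.
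\end{proof}

\section{Holomorphic extension}

\subsection{Polarization of automorphic forms}

For a complex manifold $V$, write $V^*$ for $V$ with the conjugate complex structure. A real-analytic form $\varphi=\sum\varphi_{IJ}(z,\bar z)\,dz^I\wedge d\bar z^J$ on $V$ has a \emph{polarization}
$$\wt\varphi=\sum\varphi_{IJ}(z,\zeta)\,dz^I\wedge d\zeta^J,\qquad \zeta=\bar w,$$
which is holomorphic near the diagonal of $V\times V^*$. The polarization of $u^*\varphi$ is $(u,u)^*\wt\varphi$ for every holomorphic map $u$. If $V$ is connected, a holomorphic form of this type on $V\times V^*$ is determined by its coefficients along the diagonal.

Let $K(z,w)$ be the Bergman kernel of $\Omega$. It is rational in $(z,\zeta)$ and has no zeros or poles on $\Omega\times\Omega^*$ \cite{FK}. Since $\Omega$ is complete circular, $K=\sum_{k\geq0}K_k$, where $K_k$ has bidegree $(k,k)$ and $K_k(z,z)\geq0$. After a linear change of coordinates in each factor,
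\begin{equation}\label{kernel}
\log K(z,w)=\text{const}+\sum_i z_i\zeta_i+O(|\zeta|^2).
\end{equation}
The matrix $g_{i\bar j}=\p_{z_i}\p_{\zeta_j}\log K$ is the identity at $w=0$, so by homogeneity it is invertible on $\Omega\times\Omega^*$.

Fix a polynomial $P$ of degree $m\geq1$. It follows that $P(\Delta)$, acting on $(p,q)$-forms, extends to a holomorphic differential operator $Q$ on $\Omega\times\Omega^*$ with rational coefficients. This operator commutes with the diagonal action of $G$. Up to a nonzero constant, its principal symbol is
$$\Big(\sum g^{i\bar j}(z,\zeta)\,\xi_i\eta_j\Big)^m\operatorname{Id}.$$

\begin{proposition}\label{crown}
If $P(\Delta)\varphi=0$ on $\Omega$, then $\wt\varphi$ extends holomorphically to $\Omega\times\Omega^*$, and $Q\wt\varphi=0$.
\end{proposition}

\begin{proof}
Consider Calabi's diastasis and its sublevel sets,
$$D(z,w)=\log\frac{K(z,z)K(w,w)}{|K(z,w)|^2},\qquad U_t=\{D<t\}.$$
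The function $D$ is invariant under the diagonal action of $G$, and $D(z,0)\to\infty$ as $z\to\p\Omega$. By (\ref{kernel}), at the point $(z,0)$ we have $\p_{z_i}D=\p_{z_i}\log K(z,z)$ and $\p_{\zeta_i}D=-z_i$. Hence for $z\neq0$,
\begin{equation}\label{nonchar}
\sum g^{i\bar j}\,\p_{z_i}D\,\p_{\zeta_j}D
=-\sum_i z_i\p_{z_i}\log K(z,z)
=-\frac{\sum_k kK_k(z,z)}{K(z,z)}<0 .
\end{equation}
Thus $\p U_t$ is noncharacteristic for $Q$ for every $t>0$, and $D(sz,0)$ is strictly increasing in $s\in[0,1]$.

Join $(w,w)$ to $(z,w)$ by the path $s\mapsto(g(s\,g^{-1}z),w)$, where $g\in G$ and $g(0)=w$. The path does not depend on $g$, because the isotropy group of $0$ acts linearly. It depends continuously on its endpoint. So $\wt\varphi$ extends to $U_t$ as soon as it can be continued along all these paths ending in $U_t$. Moreover, the space of solutions of $P(\Delta)\varphi=0$ is $G$-invariant. To extend all solutions to $U_t$, it therefore suffices to continue all of them along the segments $s\mapsto(sz,0)$ with $D(z,0)<t$.

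By analytic elliptic regularity, all solutions extend to one fixed neighborhood of $(0,0)$, whose size depends only on the operator. So they all extend to $U_t$ for small $t$. Now suppose that they all extend to some $U_t$. The extensions are annihilated by $Q$. Apply Theorem \ref{zerner} at the points of the compact set $\{(z,0):D(z,0)=t\}$, using (\ref{nonchar}). It gives $\varepsilon>0$ such that all solutions continue along the segments with $D(z,0)<t+\varepsilon$. Hence they all extend to $U_{t+\varepsilon}$. The admissible values of $t$ therefore have no finite supremum.
\end{proof}

\subsection{Forms invariant in one variable}

\begin{lemma}\label{polynomial}
Let $\chi$ be a holomorphic form on $\Omega$. Suppose that for every $g\in G$ the coefficients of $g^*\chi$ are polynomials of degree less than a fixed $M$. Then $\chi$ is a constant function.
\end{lemma}

\begin{proof}
Regard $\chi$ as a rational form on the compact dual $\check\Omega\supset\CC^n$, on which the complexification $G_\CC$ acts. For $|\alpha|=M$, the coefficients of $\p^\alpha(g^*\chi)(z)$ are rational in $(g,z)\in G_\CC\times\CC^n$. They vanish on $G\times\Omega$, hence identically. So $g^*\chi$ is regular on $\CC^n$ for all $g\in G_\CC$. The translates of $\CC^n$ cover $\check\Omega$, so $\chi$ is holomorphic on $\check\Omega$. The only holomorphic forms on $\check\Omega$ are the constants.
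\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $N\subset\Lambda$ be as in Lemma \ref{lattice}, and let $\varphi$ be a $\Delta$-finite $(p,q)$-form on $\Omega$ with $p,q\geq1$. If $(\gamma,1)^*\wt\varphi=\wt\varphi$ for all $\gamma\in N$, then $\varphi=0$.
\end{proposition}

\begin{proof}
Let $P(\Delta)\varphi=0$, with $m$ and $Q$ as above. By a \emph{translate} we mean a form $(g,g')^*\wt\varphi$ with $g,g'\in G$. Partial derivatives of forms are taken coefficient by coefficient.

\medskip

\emph{Step 1: $Q$ annihilates every translate.} Evaluate
$$(g^{-1},1)^*\,Q\,(g,1)^*\wt\varphi$$
at a fixed point of $\Omega\times\Omega^*$. The form $\wt\varphi$ enters only through its jet at that point, and $Q$ has rational coefficients. So the result is a rational function of $g$, regular on $G$. It vanishes on $N\cap G$, hence on $G$ by Lemma \ref{lattice}. Since $Q$ commutes with the diagonal action, the claim follows.

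\medskip

\emph{Step 2: equations with constant coefficients.} Let $\psi$ be a translate, and write $Q=\sum a_{\alpha\beta}(z,\zeta)\p_z^\alpha\p_\zeta^\beta$. For $|\tau|=1$, the map $(z,\zeta)\mapsto(\tau z,\tau\zeta)$ belongs to $G\times G$. Conjugating $Q$ by it and using Step 1, we get
$$\sum_{|\alpha|+|\beta|\leq 2m}\tau^{2m-|\alpha|-|\beta|}\,a_{\alpha\beta}(\tau z,\tau\zeta)\,\p_z^\alpha\p_\zeta^\beta\psi(z,\zeta)=0 .$$
The left side is holomorphic in $\tau$ on the closed unit disc, so it also vanishes at $\tau=0$. This gives
$$\Big(\sum_i\p_{z_i}\p_{\zeta_i}\Big)^m\psi=0.$$
Now apply this to $(k,1)^*\psi$, for $k$ in the isotropy group of $0$. We find that $\psi$ is annihilated by the constant coefficient operators with symbols $\big(\sum_i(k^t\xi)_i\eta_i\big)^m$.

Write $\xi=(\xi^1,\dots,\xi^r)$ according to the factors of $\Omega$, and similarly for $\eta$, $z$ and $\zeta$. The isotropy group is the product of those of the $\Omega^a$. Each of these acts irreducibly on its own factor and contains the rotations. So at a common zero of the symbols, for each $a$ either $\xi^a=0$ or $\eta^a=0$. By the Nullstellensatz there is an $M$ such that, for all $a$ and all translates $\psi$,
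\begin{equation}\label{mixed}
\p_{z^a}^\alpha\p_{\zeta^a}^\beta\psi=0\qquad\text{whenever }|\alpha|=|\beta|=M.
\end{equation}

\emph{Step 3: conclusion.} Fix $a$, a translate $\psi$, and $\beta$ with $|\beta|=M$. The operator $\p_{\zeta^a}^\beta$ commutes with $G^a\times1$. By (\ref{mixed}), all pull-backs of $\p_{\zeta^a}^\beta\psi$ by $G^a\times1$ have coefficients that are polynomials of degree less than $M$ in $z^a$. Apply Lemma \ref{polynomial} on $\Omega^a$, freezing the other variables and their differentials. It shows that $\p_{\zeta^a}^\beta\psi$ is invariant under $G^a\times1$.

Consequently, for $g\in G^a$, all pull-backs of $(g,1)^*\wt\varphi-\wt\varphi$ by $1\times G^a$ have coefficients that are polynomials of degree less than $M$ in $\zeta^a$. By Lemma \ref{polynomial} again, this form is invariant under $1\times G^a$. Equivalently, for every $g'\in G^a$ the form
$$\psi'=(1,g')^*\wt\varphi-\wt\varphi$$
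is invariant under $G^a\times1$.

By hypothesis $\psi'$ is also invariant under $N\times1$. Hence it is invariant under $G\times1$, by Lemma \ref{lattice}. A $G$-invariant holomorphic form of positive degree on $\Omega$ is zero: it vanishes at $0$ by rotation invariance, and then everywhere by homogeneity. Since $p\geq1$, we get $\psi'=0$. This holds for every $a$, so $\wt\varphi$ is invariant under $1\times G$. Since $q\geq1$, it follows in the same way that $\wt\varphi=0$.
\end{proof}

\section{Modularity}

\subsection{Monodromy of dominant maps}

Let $f_j:Z\to X_j$ and $u_j$ be as in Section 2. Put $\pi=\pi_1(Z)$, and define $\rho_j:\pi\to\Gamma_j$ by $u_j\circ\gamma=\rho_j(\gamma)\circ u_j$. Since $f_j$ is dominant, $\rho_j(\pi)$ has finite index in $\Gamma_j$. Put $N_j=\ker\rho_j$.

We show that $N_j$ determines $f_j$ up to commensurability. We use the fact that a bounded plurisubharmonic function on a smooth connected quasi-projective variety is constant, since it extends to a smooth compactification. For related results on bounded holomorphic functions on coverings, see \cite{La}.

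\begin{lemma}\label{bounded}
Let $f:Z\to X=\Gamma\backslash\Omega$ be dominant, with lift $u$ and monodromy $\rho$. Every bounded holomorphic function $h$ on $\wt Z$ that is invariant under $\ker\rho$ has the form $h_0\circ u$, with $h_0$ holomorphic on $\Omega$.
\end{lemma}

\begin{proof}
Regard $h$ as a function on one component of $Z\times_X\Omega$, and extend it by zero to the others. Over suitable dense Zariski open sets, $f$ factors as $Z^\circ\to W^\circ\to X^\circ$. Here the first map is a surjective submersion with connected fibers, and the second is finite \'etale. The fibers of the first map are quasi-projective, so $h$ descends to $W^\circ\times_X\Omega$.

Let $W$ be the normalization of $X$ in the Galois closure of the function field of $W^\circ$. Let $H$ be the Galois group, and put $\widehat W=W\times_X\Omega$. By Riemann's extension theorem, $h$ defines a bounded holomorphic function on the normal space $\widehat W$.

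Suppose that $\sigma\in H$ fixes a point of $W$. For $(y,x)\in\widehat W$ put
$$\delta(y)=\sup_k|k(y,x)-k(\sigma y,x)|,$$
where $k$ runs over the holomorphic functions on $\widehat W$ with $|k|\leq1$. The action of $\Gamma$ on $\widehat W$ preserves this family and commutes with $\sigma$. So $\delta$ depends only on $y$. The family is locally equicontinuous, so $\delta$ is a bounded continuous function on $W$, plurisubharmonic on the smooth locus. It is therefore constant, and it vanishes at the fixed point of $\sigma$.

Thus $h$ is invariant under the normal subgroup $H_0\subset H$ generated by the elements that have a fixed point. The group $H/H_0$ acts freely on $W/H_0$, so $W/H_0\to X$ is \'etale. Hence $\widehat W/H_0$ is a disjoint union of copies of $\Omega$. It follows that $h=h_0\circ u$ on an open subset of $\wt Z$, for some holomorphic function $h_0$ on $\Omega$. The identity theorem finishes the proof.
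\end{proof}

\begin{corollary}\label{kernels}
The map $f_j$ is subordinate to $f_i$ if and only if $N_i\subset N_j$. The two maps are commensurable if and only if $N_i=N_j$.
\end{corollary}

\begin{proof}
If $u_j=h\circ u_i$, then clearly $N_i\subset N_j$. Conversely, let $N_i\subset N_j$. Applying Lemma \ref{bounded} to the coordinates of $u_j$ gives $u_j=h\circ u_i$, with $h$ holomorphic on $\Omega_i$. The image of $u_i$ is dense, so $h$ takes values in the closure of $\Omega_j$. Since $\Omega_j$ is convex and meets the image of $h$, the maximum principle gives $h(\Omega_i)\subset\Omega_j$. If $N_i=N_j$, we get such maps in both directions, and they are inverse to each other.
\end{proof}

\subsection{Independence of automorphic forms}

\begin{proposition}\label{independent}
Suppose that $f_1,\dots,f_m$ are pairwise incommensurable. Let $\Phi_j$ be nonzero $\Delta$-finite $(p,q)$-forms on $\Omega_j$, with $p,q\geq1$, and put
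$$S=\sum_{j=1}^m(u_j,u_j)^*\wt\Phi_j\qquad\text{on }\wt Z\times\wt Z^*.$$
Let $N$ be a normal subgroup of $\pi$ such that $(\gamma,1)^*S=S$ for all $\gamma\in N$. Then $N\subset N_j$ for every $j$.
\end{proposition}

\begin{proof}
The form $S$ is defined on all of $\wt Z\times\wt Z^*$ by Proposition \ref{crown}. Its $j$-th term is invariant under $N_j\times1$. We may therefore discard the terms with $N\subset N_j$. Suppose that some terms remain, and renumber them so that $N_1$ is minimal among their kernels.

By Corollary \ref{kernels} the $N_j$ are distinct, so $N_j\not\subset N_1$ for the remaining $j\neq1$. Also $N\not\subset N_1$. Thus $\rho_1(N)$ and these $\rho_1(N_j)$ are nontrivial normal subgroups of the lattice $\rho_1(\pi)$. For normal subgroups $A,B$ of $\pi$ we have
\begin{equation}\label{commutator}
\rho_1(A\cap B)\supset[\rho_1(A),\rho_1(B)].
\end{equation}
By repeated use of Lemma \ref{lattice}(2), the group $N'=N\cap\bigcap_{j\neq1}N_j$ has nontrivial image under $\rho_1$.

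The group $N'\times1$ fixes $S$ and all its terms except possibly the first. So it fixes the first term too. Since $u_1$ is a submersion on an open set, $\wt\Phi_1$ is invariant under $\rho_1(N')\times1$. Proposition \ref{key} gives $\Phi_1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose an index $i$ in each class $J$. Biholomorphisms are isometries of the Bergman metrics. So the lift of $\sum_{j\in J}f_j^*\varphi_j$ to $\wt Z$ is $u_i^*\Phi_i$, for a $\Delta$-finite form $\Phi_i$ on $\Omega_i$. Suppose that some $\Phi_i$ is nonzero, and form $S$ from the nonzero ones. The given relation says that $S$ vanishes along the diagonal, so $S=0$. Proposition \ref{independent}, with $N=\pi$, shows that $\rho_i$ is trivial. This is impossible, since its image is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Corollary \ref{kernels}, $\rho_0(N_j)\neq1$ for $1\le j\le m$. Put $N=N_1\cap\cdots\cap N_m$, with $N=\pi$ if $m=0$. By the argument of (\ref{commutator}), $\rho_0(N)$ is nontrivial, hence infinite. Every element of the field in the statement polarizes to a meromorphic function on $\wt Z\times\wt Z^*$ fixed by $N\times1$.

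If $f_0^*\varphi$ is algebraic over this field, its polarization $F$ therefore has a finite orbit under $N\times1$. The group $N'=\{\gamma\in\pi:(\gamma,1)^*F=F\}$ is normal in $\pi$, because $F$ is invariant under the diagonal action. It contains a subgroup of finite index of $N$, so $\rho_0(N')\neq1$. It also fixes the polarization of $f_0^*\p\bar\p\varphi$. Since $\p\bar\p\varphi\neq0$, this contradicts Proposition \ref{independent}.
\end{proof}

\subsection{Correspondences}

\begin{lemma}\label{etale}
A correspondence $Y$ is \'etale if and only if one of its branches lifts to the germ of a holomorphic map $h:\Omega\to\Omega'$. In that case every branch lifts to a germ of some $\gamma'\circ h\circ\gamma$, with $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$.
\end{lemma}

\begin{proof}
If $Y$ is \'etale, then $Y^\nu\times_X\Omega$ is a disjoint union of copies of $\Omega$, and each copy gives such a map. Conversely, the graph of $h$ maps into $Y$ and defines a section of the finite map $Y^\nu\times_X\Omega\to\Omega$. The image of the section is a connected component of this normal space. Since $Y^\nu$ is connected, $\Gamma$ permutes the components transitively. So every component is a section, and both assertions follow.
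\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $B\subset X$ be the branch locus of $Y^\nu\to X$. By purity it is empty or a divisor. Put $X^\circ=X\setminus B$, and let $Z\to X^\circ$ be the Galois closure of the covering induced by $Y^\nu$. The projection $f_0:Z\to X$ and the branches $f_1,\dots,f_d:Z\to X'$ are dominant morphisms, and
\begin{equation}\label{trace}
f_0^*(T_Y\varphi)=\sum_{j=1}^d f_j^*\varphi .
\end{equation}

\emph{Part 1.} Suppose that $T_Y\varphi$ is automorphic. The left side of (\ref{trace}) is nonzero, so by Theorem \ref{main2} the map $f_0$ is commensurable to some $f_j$ with $j\geq1$. Thus $Y$ is modular. Conversely, a modular $Y$ is \'etale and all its branches are local isometries, by Lemma \ref{etale}. So $T_Y$ commutes with $\Delta$.

\medskip

\emph{Part 2.} If $Y$ is \'etale, $T_Y\varphi$ is clearly smooth. Conversely, suppose that $T_Y\varphi$ is smooth. We first show that it is real-analytic at every smooth point of $B$.

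Choose coordinates $(t,y)$ at such a point with $B=\{t=0\}$. Over a small polydisc, $Y^\nu$ is a disjoint union of coverings obtained by extracting roots of $t$. Since $\varphi$ is real-analytic, for some integer $e\geq1$ each coefficient of $T_Y\varphi$ is a convergent series
$$\sum c_{ab}(y,\bar y)\,t^a\bar t^{\,b},\qquad a,b\in\tfrac1e\mathbb Z,\quad a,b>-1 .$$
Put $t=se^{i\vartheta}$, and compare this expansion as $s\to0$ with the Taylor expansion of the same smooth function. Asymptotic expansions in powers of $s$ are unique, and the exponentials $e^{i(a-b)\vartheta}$ with $a+b$ fixed are linearly independent. Hence $c_{ab}=0$ unless $a$ and $b$ are nonnegative integers. This proves real-analyticity.

Now $\wt Z$ is also the universal covering of $X^\circ$, so $\Pi=\pi_1(X^\circ)$ acts on it. Let $\Phi$ be the lift of $\varphi$ to $\Omega'$, and put
$$S=\sum_{j=1}^d(u_j,u_j)^*\wt\Phi\qquad\text{on }\wt Z\times\wt Z^* .$$
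By (\ref{trace}), $S$ is the polarization of the lift of $T_Y\varphi$. It is thus nonzero and invariant under the diagonal action of $\Pi$. Therefore
$$\Pi_S=\{\gamma\in\Pi:(\gamma,1)^*S=S\}$$
is a normal subgroup of $\Pi$.

Let $V$ be a polydisc about a smooth point of $B$, so small that the polarization of $T_Y\varphi$ is holomorphic on $V\times V^*$. Let $\wt V$ be a component of the preimage of $V\setminus B$ in $\wt Z$, and let $\sigma\in\Pi$ be the corresponding meridian, which preserves $\wt V$. On the connected set $\wt V\times\wt V^*$, the form $S$ is pulled back from $V\times V^*$. So $(\sigma,1)^*S=S$ there, and hence everywhere.

The meridians normally generate the kernel of $\Pi\to\pi_1(X)$. So $\Pi_S$ contains this kernel, and in particular it contains $N_0$. Group the terms of $S$ into commensurability classes, as in the proof of Theorem \ref{main2}. At least one class has nonzero sum. Proposition \ref{independent}, with $N=N_0$, gives $N_0\subset N_j$ for some $j\geq1$. By Corollary \ref{kernels}, $u_j=h\circ u_0$ for a holomorphic map $h:\Omega\to\Omega'$. By Lemma \ref{etale}, $Y$ is \'etale.

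\medskip

\emph{Part 3.} It remains to recall why an \'etale $Y$ is modular when $X$ has rank at least two. By Lemma \ref{etale}, $N_0\subset N_1$. The normal subgroup $\rho_0(N_1)$ of $\rho_0(\pi)$ has quotient $\pi/N_1\cong\rho_1(\pi)$, which is infinite. So it is trivial, by Lemma \ref{lattice}(3). Thus $N_0=N_1$, and $Y$ is modular by Corollary \ref{kernels}.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{main1} cannot be dropped. Every correspondence takes holomorphic forms to holomorphic forms, so $p,q\geq1$ is needed. If $Y$ is stable under an automorphism of $X'$ that changes the sign of $\varphi$, then $T_Y\varphi=0$, whether or not $Y$ is modular. The graph of a ramified covering of compact hyperbolic curves is \'etale but not modular, so part 3 fails in rank one.
\end{remark}

\begin{remark}
The results of this paper are global. They extend the modularity theorems of \cite{CU,Mo1,MN,Yu1}, but they do not contain the theorems on germs of maps proved there. Indeed, Theorem \ref{main2} is false for germs: Mok's root embeddings of the disc into polydiscs \cite{Mo3} give non-modular linear relations among pull-backs of the Poincar\'e form.
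\end{remark}

\end{document}
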